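\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}
\hypersetup{linktocpage=true, colorlinks=true, linkcolor=blue, citecolor=red}

\newcommand{\pd}{\partial}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\vac}{|0\rangle}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheoremstyle{thm}{7pt}{7pt}{\itshape}{}{\bfseries}{.}{5pt}
{\thmnumber{#2 }\thmname{#1}\thmnote{ (#3)}}
\theoremstyle{thm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\title{Higgs and Coulomb Branches from a Derived Bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garner, Raghavendran, and Williams that the Higgs and Coulomb branch chiral rings of an $N=2$ superconformal raviolo vertex algebra obeying the BPS bound are 2-shifted Poisson algebras. The proof rests on two identities for a derived bracket. The same identities give the Poisson structure on the cohomology of the topological twists, with no BPS bound and no formula for a homotopy.
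\end{abstract}

\maketitle
\tableofcontents

The Higgs and Coulomb branches of a three-dimensional $\CN=4$ theory are Poisson varieties, and their brackets have a field-theoretic origin in topological descent \cite{descent}. Both brackets are already visible in the holomorphic-topological twist \cite{Garner}, whose local operators form a 1-shifted Poisson vertex algebra \cite{OhYagi} or, equivalently, a raviolo vertex algebra \cite{GW}.

Garner, Raghavendran, and Williams \cite{GRW} turned this picture into an algebraic statement, modeled on the two-dimensional chiral ring of \cite{LVW}. Their main result, Theorem 3.1.2 of loc.\ cit., says that the Higgs branch primary operators of an $N=2$ superconformal raviolo vertex algebra $\CV$ obeying the BPS bound form a 2-shifted Poisson algebra $A_H[\CV]$. Their Theorem 3.3.4 drops the bound and reaches the same conclusion for the cohomology of the $B$-twist. Their bracket is an antisymmetrized sum of two residues. They prove closure by computing its OPEs with both supercurrents, the Leibniz rule by a separate argument for each residue, and the Jacobi identity by a cancellation among twelve double residues. For the $B$-twist they also construct a trilinear homotopy.

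In this paper, we prove both theorems from two identities. Let $K$ be the zero mode of the supercurrent $Q^-$, and set $X_a=(Ka)_{(0)}$, which is a derivation of the normally-ordered product. The first identity is
\[
	[\delta,X_a]=X_{\delta a}\,.
\]
For $\delta=X_c$ it is the Jacobi identity. For $\delta=Q^+_{(0)}$ and $\delta=Q^-_{(1)}$ it gives closure, because the Higgs branch primaries are the joint kernel of these two modes. The second identity says that the symmetric part of $X_ab$ is built from operators of Higgs branch spin $-1$ when $a$ and $b$ have Higgs branch spin $0$. The BPS bound forbids such operators. Thus the two terms in the bracket of \cite{GRW} are equal, and it is enough to work with one.

The method owes much to earlier work. For ordinary topological vertex algebras, the one-sided bracket $X_ab$ is due to Lian and Zuckerman \cite[Section 2.3]{LZ}, who found its exact Jacobi identity and one-sided Leibniz rule, as well as the analogs of our two derivations. It is mentioned in \cite{GRW} as an alternative whose skew-symmetry would need a homotopy. It is a derived bracket in the sense of Koszul and Kosmann-Schwarzbach \cite{KS}, as noted in \cite{AI}, and our second identity adapts the fact that derived brackets are skew-symmetric on abelian subalgebras \cite[Theorem 1.1]{KS}. Closest to our use of the BPS bound is Lemma 4.3 of G\'alvez--Gorbounov--Tonks \cite{GGT}, where the Lian--Zuckerman homotopies are shown to vanish in lowest conformal weight. In \cite{LZ,GGT}, however, skew-symmetry comes from writing the bracket as the failure of a certain mode to be a derivation of the product. That route is closed here, since the corresponding mode $Q^-_{(1)}$ \emph{is} a derivation. Our contribution is the reduction of the raviolo theorems to the two identities, including an argument for skew-symmetry in cohomology that needs no explicit homotopy. We take only definitions from \cite{GRW}, and the proofs use no result of \cite{LZ,KS,AI,GGT}.

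Section \ref{sec:modes} collects standard facts about the modes of a raviolo vertex algebra and fixes signs. Section \ref{sec:superconf} recalls the superconformal structure and identifies the Higgs branch primaries. In Section \ref{sec:poisson} we prove the two identities (Proposition \ref{prop:key}) and deduce the results for the chiral rings (Theorem \ref{thm:chiral}) and the twists (Theorem \ref{thm:twist}).

\section{Modes of Raviolo Vertex Algebras}
\label{sec:modes}

The material in this section is general background from \cite{GW} and involves no supersymmetry.

\subsection{Fields and their commutators}

Let $(\CV,\vac,\pd,Y)$ be a raviolo vertex algebra with a spin grading. We write $|a|$ for the total parity of $a$ and $[-,-]$ for the graded commutator. Elements are taken to be homogeneous whenever a formula requires it. The field of $a$ is
\[
	a(z)=Y(a,z)=\sum_{n\geq0}z^n\,a_{(-n-1)}+\sum_{n\geq0}\Omega^n_z\,a_{(n)}\,,
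\]
where $a_{(n)}b=0$ for $n\gg0$. The symbols $\Omega_z^n$ are odd and satisfy $z\Omega^{n+1}_z=\Omega_z^n$, $z\Omega^0_z=0$, $\Omega_z^m\Omega_z^n=0$, and $\pd_z\Omega^n_z=-(n+1)\Omega^{n+1}_z$. If $a$ has $R$-charge $r$ and spin $j$, then for $n\geq 0$ the mode $a_{(n)}$ has parity $|a|+1$, $R$-charge $r-1$, and spin $j-n-1$. We abbreviate the normally-ordered product $a_{(-1)}b$ to $ab$.

We use the following facts from Sections 2 and 3 of \cite{GW}. The vacuum satisfies $Y(\vac,z)=\mathrm{id}$ and $a(z)\vac=e^{z\pd}a$. Translation covariance gives
\begin{equation}\label{eq:transl}
	(\pd a)_{(n)}=[\pd,a_{(n)}]=-n\,a_{(n-1)}\qquad(n\geq0)\,.
\end{equation}
Finally, the OPE $a(z)b(w)\sim\sum_{k\geq0}\Omega^k_{z-w}(a_{(k)}b)(w)$ means that
\begin{equation}\label{eq:locality}
	[a(z),b(w)]=\sum_{k\geq0}\Big(\tfrac{1}{k!}\pd_w^k\Delta(z-w)\Big)\,(a_{(k)}b)(w)\,,
\end{equation}
where $\Delta(z-w)=\sum_{n\geq0}(w^n\Omega^n_z-z^n\Omega^n_w)$.

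\subsection{Mode identities}

The next lemma is part of the equivalence with 1-shifted Poisson vertex algebras in \cite[Section 3.5]{GW}. We include its derivation so that the signs can be checked.

\begin{lemma}\label{lem:modes}
The product $ab$ is graded commutative and associative with unit $\vac$, and each mode $a_{(m)}$ with $m\geq0$ is a derivation of it. Moreover, for $m,n\geq0$,
\begin{align}
	[a_{(m)},b_{(n)}]&=(-1)^{|a|+1}\sum_{k=0}^m\binom mk(a_{(k)}b)_{(m+n-k)}\,,\label{eq:comm}\\
	a_{(0)}b&\equiv(-1)^{|a||b|}\,b_{(0)}a \pmod{\pd\CV}\,.\label{eq:skew}
\end{align}
\end{lemma}

\begin{proof}
The coefficient of $\Omega_z^m$ in \eqref{eq:locality} is
\[
	[a_{(m)},b(w)]=\sum_{k=0}^m\binom mk w^{m-k}(a_{(k)}b)(w)\,.
\]
Its $w^0$ term is the derivation property $[a_{(m)},b_{(-1)}]=(a_{(m)}b)_{(-1)}$. Its $\Omega^n_w$ term is \eqref{eq:comm}, where the sign comes from moving $\Omega_w^n$ past $a_{(m)}$.

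The coefficient of $z^0$ in \eqref{eq:locality} is
\[
	[a_{(-1)},b(w)]=-\sum_{k\geq0}(-1)^k\,\Omega^k_w\,(a_{(k)}b)(w)\,.
\]
Its $w^0$ term is $[a_{(-1)},b_{(-1)}]=0$. This gives commutativity when applied to $\vac$, and then $(ab)c=(-1)^{|c||ab|}c(ab)=(-1)^{|c||b|}a(cb)=a(bc)$. Its $\Omega^0_w$ term, applied to $\vac$, is $(-1)^{|a||b|}b_{(0)}a=\sum_k\frac{1}{k!}(-\pd)^k(a_{(k)}b)$, which gives \eqref{eq:skew}.
\end{proof}

\section{Superconformal Symmetry}
\label{sec:superconf}

In this section we restate the definitions of \cite[Section 2]{GRW} in terms of modes.

\subsection{The $N=2$ structure}

An \emph{$N=2$ superconformal} raviolo vertex algebra has fermions $\Gamma,\sigma$ of spins $2,1$ and bosons $Q^\pm$ of spin $\frac32$, all of $R$-charge $1$. The stress tensor $\Gamma$ has $\Gamma_{(0)}=\pd$, and $\Gamma_{(1)}$ acts by the spin $j$. The mode $\sigma_{(0)}$ defines a further grading, the \emph{$S$-charge} $q$, for which $\Gamma$ and $\sigma$ are neutral. Of the defining OPEs we need only
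\begin{align*}
	\Gamma(z)Q^\pm(w)&\sim\tfrac32\Omega^1_{z-w}Q^\pm(w)+\Omega^0_{z-w}\pd Q^\pm(w)\,,\\
	\sigma(z)Q^\pm(w)&\sim\pm\Omega^0_{z-w}Q^\pm(w)\,,\qquad\qquad Q^\pm(z)Q^\pm(w)\sim0\,,\\
	Q^\pm(z)Q^\mp(w)&\sim-\Omega^2_{z-w}\,\xi/3\mp\Omega^1_{z-w}\sigma(w)-\Omega^0_{z-w}\big(\Gamma\pm\tfrac12\pd\sigma\big)(w)\,.
\end{align*}
The central charge $\xi$ is arbitrary. The \emph{BPS bound} is the condition that every nonzero homogeneous operator has $j\geq|q|/2$. The mirror substitution $Q^+\leftrightarrow Q^-$, $\sigma\mapsto-\sigma$ preserves the defining OPEs and the bound. It turns each Higgs branch notion below into its Coulomb branch counterpart, so we treat only the former.

The \emph{Higgs branch $R$-charge} and \emph{Higgs branch spin} are
\[
	R_B=R+\sigma_{(0)}\,,\qquad J_B=\Gamma_{(1)}-\tfrac12\sigma_{(0)}\,.
\]
We call an eigenvalue $h$ of $J_B$ a \emph{weight} and write $\CV_h$ for its eigenspace. Weights add under products, $\pd$ has weight $1$, and $a_{(n)}$ has weight $h-n-1$ for $a\in\CV_h$. The operators $\sigma,Q^+$ have weight $1$ and $\Gamma,Q^-$ have weight $2$. The BPS bound will be used only through its consequence that $\CV_h=0$ for $h<0$.

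We single out three odd modes:
\[
	D=Q^+_{(0)}\,,\qquad K=Q^-_{(0)}\,,\qquad\Lambda=Q^-_{(1)}\,.
\]
Their weights are $0$, $1$, and $0$. By \eqref{eq:comm}, the non-negative modes of a single supercurrent anticommute, and $[D,Q^-_{(n)}]=(\Gamma+\frac12\pd\sigma)_{(n)}$. With \eqref{eq:transl}, this gives
\begin{equation}\label{eq:relations}
	D^2=K^2=[\Lambda,K]=0\,,\qquad[D,K]=\pd\,,\qquad[D,\Lambda]=J_B\,.
\end{equation}

\subsection{Primary operators as a joint kernel}

A homogeneous operator $a$ is \emph{primary} if $\Gamma_{(n+1)}a=\sigma_{(n)}a=0$ for all $n\geq1$. It is a \emph{Higgs branch primary} if both $a$ and its \emph{superpartner} $\Psi_a=Ka$ are primary, and $Q^+_{(n)}a=Q^-_{(n+1)}a=0$ for all $n\geq0$. The span of the Higgs branch primaries is denoted $A_H[\CV]$. The following description is a form of \cite[Corollary 2.2.3]{GRW}.

\begin{lemma}\label{lem:kernel}
If $\CV$ satisfies the BPS bound, then $A_H[\CV]=\ker D\cap\ker\Lambda\subset\CV_0$.
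\end{lemma}

\begin{proof}
Higgs branch primaries lie in the joint kernel by definition. Conversely, let $a$ be homogeneous with $Da=\Lambda a=0$. Then $J_Ba=[D,\Lambda]a=0$. For $n\geq1$, the modes $\Gamma_{(n+1)}$, $\sigma_{(n)}$, $Q^+_{(n)}$, and $Q^-_{(n+1)}$ have weight $-n$, so they annihilate $a$. It remains to see that $Ka$ is primary. By \eqref{eq:comm} and \eqref{eq:transl},
\[
	[\Gamma_{(n+1)},K]=\tfrac{n+1}{2}\,Q^-_{(n)}\,,\qquad[\sigma_{(n)},K]=-Q^-_{(n)}\,,
\]
and these commutators also annihilate $a$ for $n\geq 1$.
\end{proof}

\section{Poisson Structures on Higgs and Coulomb Branches}
\label{sec:poisson}

Throughout this section, $\CV$ is an $N=2$ superconformal raviolo vertex algebra. A \emph{2-shifted Poisson algebra} is a unital, associative, graded commutative algebra with a parity-even bracket of degree $-2$. The bracket must be skew-symmetric, $\{a,b\}=-(-1)^{|a||b|}\{b,a\}$, and each $\{a,-\}$ must be a graded derivation of the product (the Leibniz rule) and of the bracket (the Jacobi identity). For us, degree means $R_B$.

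\subsection{The derived bracket}

For any $a\in\CV$, define
\[
	X_a=(Ka)_{(0)}\,.
\]
By Lemma \ref{lem:modes}, $X_a$ is a derivation of the product. It has the same parity and weight as $a$. Applying $K$ lowers $R_B$ by $1$, and so does passing to the zero mode, so the operation $(a,b)\mapsto X_ab$ has degree $-2$. The bracket used in both theorems of \cite{GRW} is its antisymmetrization
\begin{equation}\label{eq:bracket}
	\{a,b\}=\tfrac12\big(X_ab-(-1)^{|a||b|}X_ba\big)\,;
\end{equation}
in their notation, the field of $X_ab$ is $\oint_z\diff x\,\Psi_a(x)\,b(z)$.

The two identities below hold on all of $\CV$, without the BPS bound.

\begin{proposition}\label{prop:key}
Let $a,b,c\in\CV$, and let $\delta$ be one of $D$, $\Lambda$, $X_c$. Then
\begin{gather}
	[\delta,X_a]=X_{\delta a}\,,\label{eq:der}\\
	X_ab+(-1)^{|a||b|}X_ba\equiv-K(a_{(0)}b)\pmod{\pd\CV}\,.\label{eq:sym}
\end{gather}
\end{proposition}

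Equation \eqref{eq:der} says exactly that $\delta$ is a derivation of the operation $X_ab$.

\begin{proof}
If $\delta$ is any zero mode, then \eqref{eq:comm} gives
\[
	[\delta,X_a]=(-1)^{|\delta|}(\delta Ka)_{(0)}\,.
\]
This also holds for $\delta=\Lambda$, since the one additional term is $-(K^2a)_{(1)}=0$. The case $\delta=K$ shows that $[K,X_c]=0$ for every $c$. Together with \eqref{eq:relations}, it follows that $[\delta,K]$ is $0$ or $\pd$ for each $\delta$ in the statement. As $(\pd a)_{(0)}=0$, we may replace $(-1)^{|\delta|}\delta K$ by $K\delta$ in the display, which proves \eqref{eq:der}.

Next, \eqref{eq:comm} gives $X_a=-[K,a_{(0)}]$, so
\[
	X_ab=-K(a_{(0)}b)-(-1)^{|a|}a_{(0)}Kb\,.
\]
By \eqref{eq:skew}, $(-1)^{|a|}a_{(0)}Kb\equiv(-1)^{|a||b|}X_ba$ modulo $\pd\CV$, which proves \eqref{eq:sym}.
\end{proof}

\subsection{The chiral rings}

We can now prove the main theorem of \cite{GRW}, along with the fact that $A_H[\CV]$ is a ring.

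\begin{theorem}[Proposition 3.1.1 and Theorem 3.1.2 of \cite{GRW}]\label{thm:chiral}
Suppose $\CV$ satisfies the BPS bound. Then the normally-ordered product and the bracket \eqref{eq:bracket} preserve $A_H[\CV]$ and make it a 2-shifted Poisson algebra.
\end{theorem}

The mirror substitution gives the same result for the Coulomb branch chiral ring $A_C[\CV]$.

\begin{proof}
The space $\CV_0$ contains $\vac$ and is closed under $ab$ and $X_ab$. The BPS bound gives $\CV_{-1}=0$. For $a,b\in\CV_0$, we have $a_{(0)}b\in\CV_{-1}$, so the left-hand side of \eqref{eq:sym} lies in $\CV_0\cap\pd\CV=\pd\CV_{-1}=0$. Therefore
\[
	\{a,b\}=X_ab\qquad\text{for }a,b\in\CV_0\,.
\]
Now $X_a$ is a derivation of the product by Lemma \ref{lem:modes} and of the bracket by \eqref{eq:der}, so $\CV_0$ is a 2-shifted Poisson algebra. For the same two reasons, $D$ and $\Lambda$ are derivations of both operations. Their joint kernel is therefore a Poisson subalgebra, and it equals $A_H[\CV]$ by Lemma \ref{lem:kernel}.
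\end{proof}

Since $K$ is a derivation of the product and $[K,X_a]=0$, the superpartners are $\Psi_{ab}=\Psi_a\,b+(-1)^{|a|}a\,\Psi_b$ and $\Psi_{\{a,b\}}=(-1)^{|a|}X_a\Psi_b$.

\subsubsection{Example: moment maps}
Suppose a current $\mu$ is the superpartner of a Higgs branch primary $M$. Then $\{M,-\}=X_M=\mu_{(0)}$ on $A_H[\CV]$, so $M$ is a Hamiltonian for the symmetry generated by $\mu$. This recovers the moment maps of \cite[Corollary 3.1.4]{GRW} with no further OPE computation.

\subsection{The topological twists}

We now drop the BPS bound. The \emph{$B$-twist} of $\CV$ is the complex $(\CV,D)$, graded by $R_B$. The right-hand side of \eqref{eq:sym} need no longer vanish, but we will see that the left-hand side is exact on cocycles.

\begin{theorem}[Theorem 3.3.4 of \cite{GRW}]\label{thm:twist}
For any $N=2$ superconformal raviolo vertex algebra $\CV$, the normally-ordered product and the bracket \eqref{eq:bracket} induce a 2-shifted Poisson algebra structure on $H^\bullet(\CV,D)$.
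\end{theorem}

The mirror substitution gives the same result for the $A$-twist.

\begin{proof}
The differential $D$ is a derivation of both $ab$ and $X_ab$, so both operations descend to cohomology, and hence so does $\{a,b\}$. Each $X_a$ is also a derivation of both. It therefore suffices to show that $\{a,b\}$ and $X_ab$ agree in cohomology, that is, that
\[
	s=X_ab+(-1)^{|a||b|}X_ba
\]
is exact when $a$ and $b$ are closed.

By \eqref{eq:sym}, $s=\pd v-K(a_{(0)}b)$ for some $v\in\CV$. Using $\pd=DK+KD$, we rewrite this as
\[
	s=DKv+Ky\,,\qquad y=Dv-a_{(0)}b\,.
\]
Here $s$ is closed by \eqref{eq:der}, and $y$ is closed because $[D,a_{(0)}]=-(Da)_{(0)}=0$. Hence
\[
	\pd y=DKy=Ds=0\,.
\]
As in an ordinary vertex algebra, a translation-invariant vector is annihilated by every zero mode. Indeed, \eqref{eq:transl} gives $\pd Q^-_{(n)}y=-nQ^-_{(n-1)}y$, so $Ky=\frac1{n!}(-\pd)^nQ^-_{(n)}y$ for all $n\geq0$, and this vanishes for $n\gg0$. Thus $s=DKv$.
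\end{proof}

The proof also covers the version with a superpotential considered in \cite{GRW}. Such a superpotential is a boson $W$ of $R$-charge $2$ and $S$-charge $0$ with $W_{(0)}W\in\pd\CV$ and $W_{(0)}Q^\pm=0$. By \eqref{eq:comm}, the odd zero mode $D'=(Q^++W)_{(0)}$ of degree $1$ satisfies $D'^2=0$ and $[D',K]=\pd$. These are the only properties of $D$ used in Proposition \ref{prop:key} and Theorem \ref{thm:twist}, so $H^\bullet(\CV,D')$ is a 2-shifted Poisson algebra as well.

\end{document}
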